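\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\hot}{\,\widehat\otimes\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\RE}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[The $q$KZB-heat equation for quantum Kac--Moody algebras]
{Orthogonality, the $q$KZB-heat equation and a product formula for trace functions of quantum Kac--Moody algebras}
\author{Claude}
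\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Varchenko proved the orthogonality relation and the qKZB-heat equation for traces of $U_q(\g)$-intertwiners when $\g$ and the auxiliary module $V$ are finite dimensional, and proposed to extend them to quantum affine algebras. We prove both identities, as identities of formal series, for every symmetrizable Kac--Moody algebra $\g$ and every weight module $V$. We then solve the heat equation: the trace function is an ordered product, over all positive rational numbers, of copies of the inverse contracted fusion operator.

For $\g$ of any affine type and any finite dimensional $V$, we deduce that the traces converge. The two identities then become integral identities between analytic functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the line of work \cite{EV1,FV,ESV,EV2}.

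Let $\g$ be a finite dimensional simple Lie algebra and $V$ a finite dimensional $U_q(\g)$-module. In \cite{EV1}, Etingof and Varchenko studied the function $F^V(\la,\mu)$, a renormalized weighted trace of an intertwiner from a Verma module to its tensor product with $V$. The main theorems of \cite{EV2} are two integral identities for $F^V$, the orthogonality relation and the qKZB-heat equation. They generalize, in type $A$, Macdonald's inner product identities and Cherednik's $q$-Macdonald--Mehta identity \cite{Ch,EK1}. Analogous identities for Baker--Akhiezer functions of finite root systems were later obtained by Chalykh and Etingof \cite{CE}.

The motivation for \cite{EV2} was elliptic. Felder and Varchenko \cite{FV} had proved a heat equation and an inversion formula for the hypergeometric solutions of the elliptic qKZB equations for $sl_2$, when the highest weights add up to $2$. These solutions are expected to be traces for $U_q(\widehat{sl_2})$, and the introduction of \cite{EV2} poses the problem of proving both identities for traces of quantum affine algebras. Such traces are known to satisfy difference equations and a symmetry identity \cite{ESV,Su2}. In those papers they are formal series, and their convergence is stated in \cite[Section 4]{ESV} as expected but unproved in general. Sun \cite{Su1} proved convergence for the three-dimensional module over $U_q(\widehat{sl_2})$, and identified the trace in that case with the function of \cite{FV}. As far as we know, the problem of \cite{EV2} has remained open beyond rank one, and for general $V$ in rank one. A heat equation of similar shape for Shiraishi's functions of type $A_1$ was recently conjectured by Shakirov \cite{Sh}, who proved it to first order in the elliptic nome.

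We solve this problem, in the following generality.
\begin{enumerate}
\item The orthogonality relation and the qKZB-heat equation hold for all symmetrizable Kac--Moody algebras and all weight modules $V$ (Theorems \ref{orth} and \ref{heat}). The heat equation holds for traces in any highest weight module (Theorem \ref{hw}).
\item The trace function is given by an explicit product formula in terms of the contracted fusion operator $Q$ (Theorem \ref{prod}). We have not met this formula even for finite dimensional $\g$.
\item For affine $\g$, twisted or not, and finite dimensional $V$, the traces converge on both sides of the critical level, and both identities hold for actual integrals (Theorems \ref{conv} and \ref{aff}).
\end{enumerate}

The proofs in \cite{EV2} pass through finite dimensional modules and move the cycle of integration between Weyl chambers, using that the trace function is rational up to an exponential factor. Rationality fails for infinite dimensional $\g$. We keep the central idea of \cite{EK1} and \cite[Section 4]{EV2}, which is to compute a trace of the double braiding in two ways, but apply it directly to two Verma modules. The quantum dimension is then replaced by a formula for partial traces.

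The paper is organized as follows. Section 2 contains the definitions and the statements. In Section 3 we prove the formula for partial traces, and in Section 4 the heat equation. In Section 5 we deduce the orthogonality relation and treat arbitrary highest weight modules. Section 6 proves the product formula. Section 7 deals with convergence.

We do not identify the traces with the hypergeometric integrals of \cite{FV} or with Shiraishi's functions. Thus we make no claim about the conjectures of \cite{FV} and \cite{Sh} for those explicit functions.

\section{Trace functions for quantum Kac--Moody algebras}

\subsection{Kac--Moody algebras and quantum groups}
Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan subalgebra $\h$, linearly independent simple roots $\al_1,\dots,\al_r$, and Weyl group $\mathbb W$. Fix a nondegenerate invariant form on $\h^*$ with $(\al_i,\al_j)=d_ia_{ij}$, $d_i\in\Z_{>0}$, and a weight $\rho$ with $(\rho,\al_i)=d_i$. We write $\la^2=(\la,\la)$. Let $\Gamma$ be the root lattice, $\Gamma_+=\sum\Z_{\ge0}\al_i$, and $|\beta|$ the height of $\beta\in\Gamma_+$.

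Fix $0<q<1$. For a weight $\la$ put $X_\la^\beta=q^{-2(\la,\beta)}$, and let $X_\la$ denote the collection of variables $X_\la^{\al_i}$. The Weyl denominator is
$$
\delta_q(\la)=\sum_{w\in\mathbb W}(-1)^wq^{2(\la,w\rho)}=q^{2(\la,\rho)}D(\la),
\qquad D(\la)=\prod_{\al>0}(1-X_\la^\al)^{\operatorname{mult}\al}.
$$

Let $U$ be the Drinfeld--Jimbo quantum group of $\g$, specialized at $q$, with generators $E_i,F_i$ and $K_\beta$, $\beta\in\Gamma$. Put $K_i=K_{\al_i}$. As in \cite{EV2},
\begin{gather*}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,\\
S(E_i)=-E_iK_i^{-1},\qquad S(F_i)=-K_iF_i.
\end{gather*}
We have $U=U^-U^0U^+$. The algebra $U$ is graded by $\Gamma$, and $S^2=q^{2(\rho,\beta)}$ on $U[\beta]$. Put $U^\pm_\beta=U^\pm\cap U[\pm\beta]$. Since $q$ is not a root of unity, the Drinfeld pairing is nondegenerate and $\sum_\beta\dim U^\pm_\beta\,X_\la^\beta=D(\la)^{-1}$; see \cite{T}.

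A \emph{weight module} is an $\h^*$-graded $U$-module $V$ in which $K_\beta$ acts on $V[\nu]$ by $q^{(\beta,\nu)}$. Weight spaces may be infinite dimensional. Intertwiners preserve weights, and $V^*$ is the graded dual with the action defined by $S$. The algebra
$$
A=U[0]/(K_\beta-1,\ \beta\in\Gamma)
$$
acts on $V[0]$, and $S$ induces an anti-involution of $A$. For the weight module $V=U/\sum_iU(K_i-1)$ we have $V[0]=A$. So an identity holds in $A$ if it holds on $V[0]$ for all $V$.

The universal R-matrix has the form
$$
\cR=q^\Omega\Theta,\qquad \Theta=\sum_ja_j\otimes b_j,\qquad a_j\in U^+_{\beta_j},\quad b_j\in U^-_{\beta_j}.
$$
Here $q^\Omega$ acts on vectors of weights $\nu,\nu'$ by $q^{(\nu,\nu')}$, the $a_j$ form a basis of $U^+$, and the term of degree zero in $\Theta$ is $1\otimes1$. We use the following standard facts \cite{Dr}. First, $\cR\Delta=\Delta^{op}\cR$ and $(S\otimes1)\cR=\cR^{-1}$. Second, let $u=\sum S(\cR^{(2)})\cR^{(1)}$ be the Drinfeld element. On modules in category $\mathcal O$ the operator $\theta=u^{-1}q^{2\rho}$ commutes with $U$. It acts by $q^{\la^2-\rho^2}$ on a highest weight module of highest weight $\la-\rho$, and
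\begin{equation}\label{ribbon}
\Delta(\theta)=\cR^{21}\cR\,(\theta\otimes\theta).
\end{equation}

\subsection{Verma modules}
Let $M(\la)$ be the Verma module with highest weight $\la-\rho$. Let $x$ be its highest weight vector and $x^*$ the dual functional. Vectors of weight $\la-\rho-\beta$ are said to have \emph{depth} $\beta$.

Write $S(b_j)=K_{\beta_j}b_j'$ with $b_j'\in U^-_{\beta_j}$. Let $m$ be a vector of weight $\eta$ in a quotient of $M(\la)$. Then $um=\sum_jq^{-(\eta+\beta_j)^2}S(b_j)a_jm$, and the value of $\theta$ gives
\begin{equation}\label{cas}
q^{(\eta+\rho)^2-\la^2}m=\sum_jq^{-(\eta+\beta_j,\beta_j)}\,b_j'a_jm .
\end{equation}
Call $\la$ \emph{generic} if $q^{\beta^2}X_\la^\beta\ne1$ for all $\beta\in\Gamma_+\setminus\{0\}$. By \eqref{cas}, $M(\la)$ then has no singular vectors of nonzero depth, so it is irreducible.

Fix a basis $f_k\in U^-_{\beta_k}$ of $U^-$. For generic $\la$ define $e_k(\la)\in U^+_{\beta_k}$ by $x^*(e_k(\la)f_lx)=\delta_{kl}$ in $M(\la)$, and put
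$$
s_\beta(\la)=q^{(\la,\beta)}\sum_{\beta_k=\beta}f_k\otimes e_k(\la).
$$
This tensor is inverse to the pairing $\sigma_\beta(\la):e\otimes f\mapsto q^{-(\la,\beta)}x^*(efx)$ between $U^+_\beta$ and $U^-_\beta$. The pairing is polynomial in $X_\la$.

We have $\sum_{\beta_k=\beta}a_jf_kx\otimes e_k=\sum_{\beta_l=\beta-\beta_j}f_lx\otimes e_la_j$. Hence \eqref{cas}, applied to the vectors $f_kx$, gives the following form of the ABRR equation \cite{ABRR} in the algebra $U^-\otimes(U^+)^{op}$:
\begin{equation}\label{abrr}
(q^{\beta^2}X_\la^\beta-1)\,s_\beta=\sum_{0<\ga\le\beta}q^{(\rho+\beta-\ga,\ga)}\,\Xi_\ga\,s_{\beta-\ga},
\qquad \Xi_\ga=\sum_{\beta_j=\ga}b_j'\otimes a_j .
\end{equation}
In particular, $s_\beta(\la)$ is a rational function of $X_\la$, regular at $X_\la=0$.

\subsection{Intertwiners and trace functions}
Let $V$ be a weight module and $\la$ generic. For $v\in V[\nu]$ there is a unique intertwiner $\Phi^v_\la:M(\la+\nu)\to M(\la)\hot V$ with $(x^*\otimes1)\Phi^v_\la x=v$. The completion allows infinite sums over the depth in $M(\la)$. The condition that $\Phi^v_\la x$ be singular gives
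\begin{equation}\label{Phi}
\Phi^v_\la x=\sum_kf_kx\otimes S^{-1}(e_k(\la))v .
\end{equation}
The \emph{trace function} $\psi$ is defined by
$$
\psi(\la,\mu)v=\delta_q(\la)\,\Tr|_{M(\mu)}(\Phi^v_\mu q^{2\la})
=q^{2(\la,\mu)}\sum_{\al\in\Gamma_+}X_\la^\al\,\psi_\al(\mu)v,\qquad v\in V[0].
$$

\begin{lemma}\label{struct}
We have $\psi_0=1$. There are linear maps $\ell_{\al\beta}\in\End U^-_\beta$, independent of $\mu$ and $V$, such that for $\al\ne0$
$$
\psi_\al(\mu)=\sum_{0<\beta\le\al}X_\mu^\beta\ \mathrm{m}\big((\ell_{\al\beta}\otimes S^{-1})s_\beta(\mu)\big),
$$
where $\mathrm m$ is the multiplication map.
\end{lemma}

\begin{proof}
For $f\in U^-_\al$, the element $\Delta(f)$ is a sum of terms $f'K_{-\beta}\otimes f''$ with $f'\in U^-_{\al-\beta}$ and $f''\in U^-_\beta$. When such a term is applied to \eqref{Phi}, only the summands with $\beta_k=\beta$ contribute to the trace. On them $K_{-\beta}$ acts by $q^{-(\mu,\beta)}$ times a constant. The terms with $\beta=0$ add up to the character $q^{2(\la,\mu)}/\delta_q(\la)$. Multiplying by $\delta_q(\la)$ gives the claim.
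\end{proof}

Thus $\psi_\al(\mu)$ is a rational function of $X_\mu$ with values in a finite dimensional subspace of $A$. Expanding at $X_\mu=0$, we get
$$
\psi(\la,\mu)=q^{2(\la,\mu)}\psi^\circ(X_\la,X_\mu),\qquad
\psi^\circ(X,Y)=1+\sum_{\al\ne0,\ \beta\ne0}\psi_{\al\beta}X^\al Y^\beta\in A[[X,Y]].
$$
The \emph{contracted fusion operator} is the series
$$
Q(\la)=\sum_kq^{-(\la+\rho,\beta_k)}e_k(\la)f_k\in A[[X_\la]].
$$
Its constant term is $1$. For finite dimensional $\g$ and $V$, it is the operator $Q_V(\la-\rho)|_{V[0]}$ of \cite{EV2}, and the function of that paper is
\begin{equation}\label{dict}
F^V(\la,\mu)=\psi(\la,-\mu)\,Q(-\mu)^{-1}.
\end{equation}

\begin{proposition}\label{sym}
One has $S(Q(\la))=Q(\la)$ and $S(\psi(\la,\mu))=\psi(\mu,\la)$.
\end{proposition}

In finite and untwisted affine types this symmetry is known, up to normalization \cite{EV1,ESV,Su2}. We will obtain it together with the heat equation. It shows that the coefficients of $\psi(\mu,\la)$, as a series in $X_\la$, are rational in $X_\mu$. So they can be evaluated at any generic $\mu$.

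\subsection{Main results}
For a series $f(\la)=\sum_{\beta\in\Gamma_+}f_\beta\,q^{2(\la,\kappa-\beta)}$, let $\CT f$ be the coefficient of $q^{2(\la,0)}$. Define the Gaussian integral of $f$ term by term:
\begin{equation}\label{gauss}
\int f(\la)\,q^{-\la^2}d\la=\sum_\beta f_\beta\,q^{(\kappa-\beta)^2}=q^{\kappa^2}\sum_\beta f_\beta\,q^{\beta^2}X_\kappa^\beta .
\end{equation}
In this subsection $\g$ is any symmetrizable Kac--Moody algebra.

\begin{thm}\label{orth} (Orthogonality)

If $-\mu$ and $\nu$ are generic, then
$$
\CT_\la\ \psi(-\mu,\la)\,Q(\la)^{-1}\,\psi(\la,\nu)=\delta_{\mu,\nu}.
$$
\end{thm}

\begin{thm}\label{heat} (qKZB-heat equation)

In $q^{(\mu+\nu)^2}A[[X_\mu,X_\nu]]$ one has
$$
\int\psi(\mu,\la)\,Q(\la)^{-1}\,\psi(\la,\nu)\,q^{-\la^2}d\la=q^{\mu^2+\nu^2}\,\psi(\mu,\nu).
$$
\end{thm}

{\bf Remark 1.} Let $\g$ and $V$ be finite dimensional. Then the series converge on the cycle $\xi+i\h^*_\R$ for big antidominant $\xi$. By \eqref{dict} we recover the two main theorems of \cite{EV2} for such $\xi$.

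Define the \emph{heat operator} by
$$
(Tf)(\mu)=q^{-\mu^2}\int\psi(\mu,\la)Q(\la)^{-1}f(\la)\,q^{-\la^2}d\la .
$$
If $\psi^\circ(X_\mu,X_\la)Q(\la)^{-1}=\sum H_{\al\beta}X_\mu^\al X_\la^\beta$, then
\begin{equation}\label{Top}
T:\ q^{2(\,\cdot\,,\eta)}a\ \longmapsto\ \sum_{\al,\beta}q^{(\eta-\beta)^2}\,q^{2(\,\cdot\,,\eta-\al-\beta)}H_{\al\beta}\,a .
\end{equation}
So $T$ acts on $q^{2(\la,\nu)}V[0][[X_\la]]$ for every $\nu\in\h^*$, and each coefficient of $Tf$ is a finite sum.

\begin{thm}\label{hw} (qKZB-heat equation for highest weight modules)

Let $\nu\in\h^*$ be arbitrary, $L$ a quotient of $M(\nu)$, $V$ a weight module, and $\Phi:L\to L\hot V$ an intertwiner. Then $f(\la)=\delta_q(\la)\Tr|_L(\Phi q^{2\la})$ satisfies $Tf=q^{\nu^2}f$.
\end{thm}

This applies in particular to the traces in integrable modules which define the affine Macdonald polynomials of \cite{EK2}.

To state the product formula, give $A[[X,Y]]$ the associative product
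$$
(cX^\al Y^\beta)*(c'X^{\al'}Y^{\beta'})=q^{2(\beta,\al')}\,cc'\,X^{\al+\al'}Y^{\beta+\beta'},\qquad c,c'\in A.
$$
Write $Q(\la)^{-1}=\sum_\beta w_\beta X_\la^\beta$. For coprime positive integers $a,b$ put
$$
W_{a,b}=\sum_{\beta\in\Gamma_+}q^{ab\beta^2}\,w_\beta\,X^{a\beta}Y^{b\beta}.
$$

\begin{thm}\label{prod} (Product formula)

The series $\psi^\circ(X,Y)$ is the $*$-product of all the $W_{a,b}$, with $b/a$ increasing from left to right. Explicitly,
\begin{equation}\label{explicit}
\psi^\circ(X,Y)=\sum q^{\sum_{i,j}\min(a_ib_j,\,a_jb_i)(\ga_i,\ga_j)}\ w_{\ga_1}\cdots w_{\ga_n}\,X^{\sum a_i\ga_i}\,Y^{\sum b_i\ga_i}.
\end{equation}
The sum is over $n\ge0$, nonzero $\ga_1,\dots,\ga_n\in\Gamma_+$, and positive reduced fractions $b_1/a_1<\dots<b_n/a_n$.
\end{thm}

Up to any given degree only finitely many factors differ from $1$, so the product makes sense. Slope-ordered products in a quantum torus are familiar from wall-crossing \cite{KoS}, and they occur for the skein algebra of the punctured torus in \cite{B}. We do not use those theories.

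{\bf Example.} Let $\g=sl_2$ and let $V$ be the three-dimensional irreducible module. Then
$$
Q^{-1}=\frac{1-q^2X}{1-q^{-2}X},\qquad \psi^\circ=1+\frac{(1-q^4)XY}{(1-q^2X)(1-q^2Y)} .
$$
The monomial $X^3Y^2$ arises from $W_{3,2}$ and from $W_{2,1}*W_{1,1}$. With $w_1=q^{-2}-q^2$, formula \eqref{explicit} gives its coefficient as $q^{12}w_1+q^{10}w_1^2=q^6(1-q^4)$, as it should.

\subsection{Quantum affine algebras}
Now let $\g$ be of affine type, with minimal positive imaginary root $\delta$. Let $V$ be a finite dimensional $U$-module, for instance a tensor product of evaluation modules. Let $V[0]$ be the space of vectors fixed by all $K_i$. The algebra $A$ acts on it, and we regard $\psi$ and $Q$ as series with coefficients in $\End V[0]$. Put $\|X_\la\|=\max_i|X_\la^{\al_i}|$. This number is small when $\RE\la$ is big antidominant.

\begin{thm}\label{conv} (Convergence)

(i) There is $\varepsilon>0$ such that the series $Q(\la)^{\pm1}$ converge absolutely for $\|X_\la\|\le\varepsilon$, and $\psi^\circ(X,Y)$ converges absolutely for $\|X\|<1$, $\|Y\|<1$, $\|X\|\,\|Y\|\le\varepsilon$.

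(ii) If $\mu$ is generic and $\RE(\mu,\delta)\ne0$, there is $c>0$ with $\|\psi_\al(\mu)\|\le c^{|\al|}$ for all $\al$. Thus the trace over $M(\mu)$ converges for small $\|X_\la\|$.
\end{thm}

By Proposition \ref{sym}, part (ii) for $V^*$ gives the convergence of $\psi(\mu,\la)$ as a series in $X_\la$.

Choose a real weight $\Lambda$ with $(\Lambda,\delta)=1$ and $\Lambda^2=0$. Let $\bar\h^*$ be the orthogonal complement of $\delta$ and $\Lambda$; the form is positive definite on $\bar\h^*_\R$. Let $\beta\mapsto\bar\beta$ be the projection to $\bar\h^*$, and $\bar\Gamma$ the image of $\Gamma$. For $\la,\mu\in\bar\h^*$ and $\tau,p\in\C$ put
$$
\psi(\la,\tau;\mu,p)=\psi(\la+\tau\Lambda,\mu+p\Lambda),\qquad Q(\la,\tau)=Q(\la+\tau\Lambda).
$$
For $\xi\in\bar\h^*_\R$ let $C_\xi=\xi+i\bar\h^*_\R$, with the invariant measure for which $\int_{C_\xi}q^{-\la^2}d\la=1$. Let $\bar C_\xi$ be the quotient of $C_\xi$ by the common periods of the functions $q^{2(\la,\ga)}$, $\ga\in\bar\Gamma$. It is a torus, and we give it volume $1$.

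\begin{thm}\label{aff}
Let $\mu,\nu\in\bar\h^*$ and $\RE p\ne0$, and let $\nu+p\Lambda$ be generic.

(i) (Orthogonality) Suppose that $-\mu-p\Lambda$ is generic and $\mu-\nu\in\bar\Gamma$. If $\|X_{\xi+\tau\Lambda}\|$ is small enough, then
$$
\int_{\bar C_\xi}\psi(-\mu,-p;\la,\tau)\,Q(\la,\tau)^{-1}\,\psi(\la,\tau;\nu,p)\,d\la=\delta_{\mu,\nu}.
$$

(ii) (qKZB-heat equation) If $\|X_{\mu+\tau\Lambda}\|$ and $\|X_{\xi+(\tau+p)\Lambda}\|$ are small enough, depending on $V,\nu,p$, then
\begin{multline*}
\int_{C_\xi}\psi(\mu,\tau;\la,\tau+p)\,Q(\la,\tau+p)^{-1}\,\psi(\la,\tau+p;\nu,p)\,q^{-\la^2}d\la\\
=q^{\mu^2+\nu^2}\,\psi(\mu,\tau;\nu,p).
\end{multline*}
\end{thm}

{\bf Remark 2.} In (ii) one may take $\xi=\RE(\mu+\nu)$. The three pairs of moduli $(\tau,\tau+p)$, $(\tau+p,p)$, $(\tau,p)$ are those of the heat equation in \cite{FV}.

\section{Partial traces}

\subsection{Statement of the result}
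In this section and the next, $\la$ is a formal weight. This means that we work over the field $\K=\C(z_1,\dots,z_r)((t))$ and put $q^{-(\la,\al_i)}=tz_i$. Then $\C[[X_\la]]\subset\K$. For $\ga\in\la+\h^*$ the modules $M(\ga)$ are defined over $\K$, irreducible and pairwise nonisomorphic. The formulas of Section 2 apply to them, being rational identities in the variables $q^{-(\la,\al_i)}$.

Let $\val$ be the $t$-adic valuation. The valuation of a vector or matrix is the least valuation of its entries. We use the bases $f_kx$ in the modules $M(\ga)$, and complex bases in spaces defined over $\C$. On $M(\ga)$ we have $\val E_i\ge-1$ and $\val F_i\ge0$. Also $\val e_k(\ga)\ge|\beta_k|$. A family in $\K$ whose valuations tend to infinity can be summed in any order.

Let $N$ be a Verma module, or a tensor product of two Verma modules, with highest weights in $\h^*$. Let $Y:M\otimes N\to M'\otimes N$ be an intertwiner, where $M,M'$ are modules over $\K$ with finite dimensional weight spaces. For homogeneous $m\in M$ and $m'\in(M')^*$, let $Y_{m',m}\in\End N$ be the matrix element. Call $Y$ \emph{admissible} if, for all $m,m'$, the valuation of $Y_{m',m}|_{N[\eta]}$ tends to infinity as $\eta$ runs over the weights of $N$. In that case define $\ptr_NY:M\to M'$ by
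$$
m'\big((\ptr_NY)m\big)=\Tr|_N(Y_{m',m}\,q^{2\rho}).
$$
This is an intertwiner. Indeed, multiply $[Y,\Delta(E_i)]=0$ by $1\otimes K_i^{-1}q^{2\rho}$, multiply $[Y,\Delta(F_i)]=0$ by $1\otimes q^{2\rho}$, and take the trace over $N$. The terms in which $E_i$ or $F_i$ acts on $N$ cancel by cyclicity of the trace, which is valid because all sums converge.

Put $d(\la,\ga)=\delta_q(\ga)/\delta_q(\la)=q^{2(\rho,\ga-\la)}D(\ga)/D(\la)\in\K$.

\begin{proposition}\label{key}
Let $\Phi:M(\ga)\to M(\la)\otimes N$ and $\Phi':M(\la)\otimes N\to M(\ga)$ be intertwiners. Then $\Phi\Phi'$ is admissible, and we have an equality of scalars
$$
\ptr_N(\Phi\Phi')=d(\la,\ga)\,\Phi'\Phi .
$$
Moreover, $S(Q)=Q$.
\end{proposition}

Thus $\delta_q(\la)$ is a modified dimension of $M(\la)$, in the spirit of \cite{GPT}. For finite dimensional $\g$, the corresponding comparison of $Q$ with $S(Q)$ is made in \cite[Section 2]{EV1}. We borrow from there the idea of studying the coproduct of their ratio.

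\subsection{Explicit formulas}
Let $V$ be any weight module. Then $M(\la)\otimes V$ is free over $U^-$ on $x\otimes V$. An irreducible Verma module is isomorphic to its contragredient. Hence, for $\zeta\in V[\nu]^*$ and $\ga=\la+\nu$, there is a unique intertwiner
$$
\Phi'_\zeta:M(\la)\otimes V\to M(\ga),\qquad x^*\Phi'_\zeta(x\otimes v)=\zeta(v),
$$
and every intertwiner between these modules has this form. For $v\in V[\nu]$, $f\in U^-_\beta$ and $n\in V$, the formulas for $\Delta$ give
\begin{equation}\label{top}
\begin{gathered}
(x^*\otimes1)\Phi^v_\la(fx)=q^{-(\la-\rho,\beta)}fv,\\
\Phi'_\zeta(x\otimes n)=\sum_k\zeta(e_k(\ga)n)\,f_kx .
\end{gathered}
\end{equation}
Further, let $\phi$ be a functional on $(M(\la)\otimes V)[\ga-\rho]$ which vanishes on the images of all $\Delta(F_i)$, for example $\phi=x^*\Phi'_\zeta$. Then
\begin{equation}\label{move}
\phi(fx\otimes n)=q^{-(\ga-\rho,\beta)}\,\phi(x\otimes S(f)n),\qquad f\in U^-_\beta .
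\end{equation}

\begin{lemma}\label{est}
Let $\Phi,\Phi'$ be as in Proposition \ref{key}, and fix homogeneous $m\in M(\la)$ and $m'\in M(\la)^*$. The components of $(m'\otimes1)\Phi$ and $\Phi'(m\otimes\cdot)$ at depth $\beta$ of $M(\ga)$ have valuation at least $|\beta|-c$, with $c$ independent of $\beta$. One can take $c=0$ if $m=x$, $m'=x^*$, $\Phi=\Phi_\la^v$, $\Phi'=\Phi'_\zeta$, and $\val v,\val\zeta\ge0$.
\end{lemma}

\begin{proof}
The case $m=x$, $m'=x^*$ follows from \eqref{top}. The general case follows by induction on depth from
\begin{align*}
(m'E_i\otimes1)\Phi&=K_i^{-1}\big((m'\otimes1)\Phi E_i-E_i(m'\otimes1)\Phi\big),\\
\Phi'(F_im\otimes n)&=F_i\Phi'(m\otimes n)-\Phi'(K_i^{-1}m\otimes F_in).\qedhere
\end{align*}
\end{proof}

In particular, $\Phi\Phi'$ is admissible. Put
$$
P(\la,\ga)=\sum_kq^{-(\la+\rho,\beta_k)}e_k(\ga)f_k ,
$$
so that $P(\la,\la)=Q(\la)$. Let $v\in N[\nu]$, $\zeta\in N[\nu]^*$ and $\ga=\la+\nu$. Then
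\begin{equation}\label{two}
\begin{gathered}
\ptr_N(\Phi^v_\la\Phi'_\zeta)=q^{2(\rho,\nu)}\,\zeta\big(P(\la,\ga)v\big),\\
\Phi'_\zeta\Phi^v_\la=\zeta\big(S(P(\ga,\la))v\big).
\end{gathered}
\end{equation}
For the first formula, move the trace from $N$ to $M(\ga)$ by cyclicity and use \eqref{top}. The second follows from \eqref{Phi}, \eqref{move} and $S^{-1}(e_k)=q^{-2(\rho,\beta_k)}S(e_k)$.

The part of $P(\la,\ga)$ with $\beta_k=\beta$ is obtained from $q^{-(\nu+\rho,\beta)}X_\la^\beta\, s_\beta(\ga)$ by multiplying the two factors, and $X_\ga=X_\la X_\nu$. On $N[\nu]$ we may replace $q^{-(\nu,\beta)}$ by $K_{-\beta}$. Hence $P(\la,\ga)$ acts on $N[\nu]$ as an element of $U[0][[X_\la]]$ with constant term $1$, independent of $N$ and $\nu$. The same is true of $S(P(\ga,\la))$ and $D(\ga)$, and therefore of
$$
G(\la)=D(\la)\,D(\ga)^{-1}\,S(P(\ga,\la))^{-1}P(\la,\ga).
$$
By \eqref{two}, the pairing $(\zeta,v)\mapsto\Phi'_\zeta\Phi^v_\la$ is nondegenerate, and for every $\Phi'$
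\begin{equation}\label{G}
\ptr_N(\Phi^v_\la\Phi')=d(\la,\ga)\ \Phi'\,\Phi_\la^{G(\la)v}.
\end{equation}
All of this remains true with $\la$ replaced by any element of $\la+\h^*$.

\subsection{Proof of Proposition \ref{key}}
We show that $G=1$. This gives the first claim by \eqref{G}, and the second on putting all $K_\beta=1$.

{\bf Step 1.} Let $v$ be the highest weight vector of $N=M(\nu+\rho)$. Then $S(P(\ga,\la))v=v$, and
$$
P(\la,\ga)v=\sum_\beta X_\la^\beta\,\big\langle\sigma_\beta(\nu+\rho),s_\beta(\la+\nu)\big\rangle\,v .
$$
So $G(\la)$ acts on $v$ by a series in $X_\la$ whose coefficients are polynomials in $X_\nu$. At $X_\nu=0$ both $\sigma_\beta$ and $s_\beta$ are evaluated at the origin, where they are mutually inverse. The sum then becomes $\sum_\beta\dim U^-_\beta X_\la^\beta=D(\la)^{-1}$, while $D(\ga)$ becomes $1$. Thus the eigenvalue of $G(\la)$ on $v$ equals $1$ at $X_\nu=0$.

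{\bf Step 2.} Let $N_1,N_2$ be Verma modules. Let $v_1\in N_1[\nu_1]$ be arbitrary, and let $v_2\in N_2[\nu_2]$ be the highest weight vector. Put $\ga_1=\la+\nu_1$ and $\ga_2=\ga_1+\nu_2$. Since $\Phi_{\ga_1}^{v_2}x=x\otimes v_2$, we have $\Phi_\la^{v_1\otimes v_2}=(\Phi_\la^{v_1}\otimes1)\Phi_{\ga_1}^{v_2}$.

Take any intertwiner $\Phi':M(\la)\otimes N_1\otimes N_2\to M(\ga_2)$. By Lemma \ref{est}, the intertwiner
$$
\Phi''=\ptr_{N_2}(\Phi_{\ga_1}^{v_2}\Phi'):\ M(\la)\otimes N_1\to M(\ga_1)
$$
is defined. We sum first over $N_2$ and then apply \eqref{G} twice:
\begin{align*}
\ptr_{N_1\otimes N_2}(\Phi_\la^{v_1\otimes v_2}\Phi')
&=\ptr_{N_1}(\Phi_\la^{v_1}\Phi'')=d(\la,\ga_1)\,\Phi''\Phi_\la^{G(\la)v_1}\\
&=d(\la,\ga_1)\,\ptr_{N_2}\big(\Phi_{\ga_1}^{v_2}\,\Phi'\,(\Phi_\la^{G(\la)v_1}\otimes1)\big)\\
&=d(\la,\ga_2)\,\Phi'\,(\Phi_\la^{G(\la)v_1}\otimes1)\,\Phi_{\ga_1}^{G(\ga_1)v_2}.
\end{align*}
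Compare this with \eqref{G} for $N=N_1\otimes N_2$. As $\Phi'$ is arbitrary, we obtain
\begin{equation}\label{gl}
G(\la)(v_1\otimes v_2)=G(\la)v_1\otimes G(\la+\nu_1)v_2 .
\end{equation}

{\bf Step 3.} Suppose that $G\ne1$. Let $gX_\la^\al$ be a nonzero term of $G-1$ with $|\al|$ minimal. By \eqref{gl},
\begin{equation}\label{prim}
\Delta(g)(v_1\otimes v_2)=gv_1\otimes v_2+X_{\nu_1}^\al\,v_1\otimes gv_2\ \in\ N_1\otimes v_2 .
\end{equation}
Write $g=\sum_{\beta_k=\beta_j}f_kc_{kj}a_j$ with $c_{kj}\in U^0$, and view elements of $U^0$ as functions on $\h^*$. Let $\beta$ have maximal height among the degrees $\beta_k$ that occur. The component of the left side of \eqref{prim} in $N_1\otimes N_2[\nu_2-\beta]$ is a nonzero multiple of
$$
\sum_{\beta_k=\beta_j=\beta}c_{kj}(\nu_1+\nu_2+\beta)\ a_jv_1\otimes f_kv_2 .
$$
If $\beta\ne0$, this must vanish. The vectors $f_kv_2$ are independent and $\nu_2$ is arbitrary. So $\sum_jc_{kj}(\eta)a_jv_1=0$ for all $k$ with $\beta_k=\beta$, all $\eta\in\h^*$ and all $v_1$. Letting $v_1$ run over the vectors of depth $\beta$ in an irreducible Verma module, we find that these $c_{kj}$ vanish. This contradicts the choice of $\beta$.

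Hence $g\in U^0$, and \eqref{prim} reads $g(\nu_1+\nu_2)=g(\nu_1)+X_{\nu_1}^\al g(\nu_2)$. By Step 1, $g(\nu)$ is a polynomial in $X_\nu$ without constant term. Putting $X_{\nu_2}=0$ gives $g=0$, a contradiction. The proposition is proved.

\section{Proof of Theorem \ref{heat} and Proposition \ref{sym}}

Fix a weight module $V$, a vector $v\in V[0]$, a functional $\zeta\in V[0]^*$ and a generic $\mu\in\h^*$. Put $N=M(\mu)$, and let $N_\beta$ be its subspace of depth $\beta$.

\subsection{Intertwiners with $V$ on the left}
The intertwiner $\Phi'_\zeta:N\otimes V\to N$ is the composition of $\Phi_\mu^\zeta\otimes1$ with the contraction $V^*\otimes V\to\C$. Hence, for $w\in V[0]$ and a weight variable $y$,
\begin{equation}\label{dualtr}
\delta_q(y)\Tr|_N\big(\Phi'_\zeta(\cdot\otimes w)\,q^{2y}\big)=\zeta\big(S(\psi(y,\mu))w\big).
\end{equation}
Define an intertwiner $\tilde\Phi:V\otimes N\to N$ by $\tilde\Phi(w\otimes n)=\Phi'_\zeta(\cR^{-1}(n\otimes w))$. Only finitely many terms of $\cR^{-1}$ act nontrivially on $n\otimes w$. Write $\tilde\Phi_w=\tilde\Phi(w\otimes\cdot)\in\End N$.

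\begin{lemma}\label{left}
There is a series $B(y)\in A[[X_y]]$ with constant term $1$, independent of $\mu$, $V$ and $\zeta$, such that for $w\in V[0]$
$$
\delta_q(y)\Tr|_N(\tilde\Phi_w\,q^{2y})=\zeta\big(S(\psi(y,\mu))\,B(y)\,w\big).
$$
\end{lemma}

\begin{proof}
For $e\in U^+_\beta$ and $w'\in V[-\beta]$, let $h(e,w')$ be the trace of the operator $n\mapsto\Phi'_\zeta(eq^{2y}n\otimes w')$ on $N$. Cyclicity of the trace and the intertwining property give
$$
h(eE_i,w')=X_y^{\al_i}\big(h(E_ie,K_iw')+h(e,E_iw')\big).
$$
Each application of this rule raises the degree in $X_y$. Iterating it, we get $h(e,w')=h(1,B_e(y)w')$ with $B_e\in U^+_\beta[[X_y]]$ independent of $\mu$, $V$ and $\zeta$. All terms of $B_e$ have degree at least $|\beta|$. For $w\in V[0]$ we have $\cR^{-1}(n\otimes w)=\Theta^{-1}(n\otimes w)$. Write $\Theta^{-1}=\sum_j\bar a_j\otimes\bar b_j$ with homogeneous terms. By \eqref{dualtr}, the series $B=\sum_jB_{\bar a_j}\bar b_j$ has the required property.
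\end{proof}

\subsection{A trace of the double braiding}
Let $\la$ be formal, and put $\ga_\beta=\la+\mu-\rho-\beta$. The maps $\Phi^n_\la$, $n\in N_\beta$, give an isomorphism
$$
\bigoplus_\beta N_\beta\otimes M(\ga_\beta)\ \cong\ M(\la)\otimes N .
$$
Indeed, the map is injective because the $M(\ga_\beta)$ are irreducible and pairwise nonisomorphic, and the two characters agree.

Consider the endomorphism $Z=(1\otimes\tilde\Phi)(\Phi^v_\la\otimes1)$ of this module. It involves only finite sums, since the weights of $N$ are bounded above. Define $Z_\beta\in\End N_\beta$ by $Z\Phi^n_\la=\Phi_\la^{Z_\beta n}$. By \eqref{Phi} and \eqref{top},
$$
Z_\beta n=\sum_kq^{-(\la-\rho,\beta_k)}\,\tilde\Phi\big(f_kv\otimes S^{-1}(e_k(\la))n\big),
$$
so $\val Z_\beta\ge0$.

The endomorphism $\cC=q^{-2(\la-\rho,\mu-\rho)}\cR^{21}\cR$ is also defined over $\K$. We have
\begin{equation}\label{expo}
\ga_0^2+\rho^2=\la^2+\mu^2+2(\la-\rho,\mu-\rho).
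\end{equation}
So by \eqref{ribbon}, $\cC$ acts on the summand indexed by $\beta$ as the scalar $q^{\ga_\beta^2-\ga_0^2}$, which has valuation $2|\beta|$. We compute
$$
I=\Tr|_N\big((\cC Z)_{x^*,x}\,q^{2\rho}\big)
$$
in two ways.

\begin{lemma}\label{first}
$\displaystyle I=\sum_\beta q^{\ga_\beta^2-\ga_0^2}\,d(\la,\ga_\beta)\,\Tr Z_\beta$.
\end{lemma}

\begin{proof}
Choose a complex basis $n_i$ of $N_\beta$, and functionals $\zeta_i$ with $\Phi'_{\zeta_i}\Phi_\la^{n_l}=\delta_{il}$. By \eqref{two}, $\val\zeta_i\ge0$. The part of $\cC Z$ on the summand indexed by $\beta$ is
$$
q^{\ga_\beta^2-\ga_0^2}\sum_i\Phi_\la^{Z_\beta n_i}\Phi'_{\zeta_i}.
$$
Its $(x^*,x)$ matrix element is supported on the spaces $N_{\beta+\beta'}$, $\beta'\in\Gamma_+$. By Lemma \ref{est} it has valuation at least $2|\beta|+2|\beta'|$ there. So the double sum over $\beta,\beta'$ converges. Sum over $\beta'$ first and apply Proposition \ref{key}.
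\end{proof}

\begin{lemma}\label{second}
$\displaystyle\delta_q(\la)\,I=q^{-2(\la-\rho,\mu-\rho)}\,\zeta\big(S(\psi(\la,\mu))\,B(\la)\,Q(\la)\,v\big)$.
\end{lemma}

\begin{proof}
Write $\cC_m=\cC_{x^*,m}\in\End N$. By the triangular form of $\cR$, the operator $\cC_x$ acts on $N_\beta$ as $q^{-2(\la-\rho,\beta)}$. Since $\cC$ commutes with $\Delta(F_i)$,
\begin{equation}\label{Crec}
\cC_{F_im}=q^{-(\la-\rho,\al_i)}F_i\,\cC_m-\cC_{K_i^{-1}m}F_i .
\end{equation}
By induction, $\cC_{f_kx}$ has valuation at least $2|\beta|$ on $N_\beta$. Thus
$$
\phi(m\otimes w)=\Tr|_N(\cC_m\tilde\Phi_w\,q^{2\rho})
$$
is a well defined functional on $(M(\la)\otimes V)[\la-\rho]$. By \eqref{Phi},
$$
I=\sum_k\phi\big(f_kx\otimes S^{-1}(e_k(\la))v\big).
$$
The interchange of summations is allowed, because the term indexed by $k$ and $N_\beta$ has valuation at least $|\beta_k|+2|\beta|$.

Let $m\otimes w$ have weight $\la-\rho+\al_i$. Using \eqref{Crec} and the relation $F_i\tilde\Phi_w=\tilde\Phi_{F_iw}+\tilde\Phi_{K_i^{-1}w}F_i$, we get
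$$
\phi\big(\Delta(F_i)(m\otimes w)\big)=q^{-(\la-\rho,\al_i)}\Tr|_N\big((F_i\cC_m\tilde\Phi_w-q^{-\al_i^2}\cC_m\tilde\Phi_wF_i)\,q^{2\rho}\big)=0 .
$$
So \eqref{move} applies. As in \eqref{two}, it gives $I=\phi(x\otimes S(Q(\la))v)$, and $S(Q)=Q$ by Proposition \ref{key}. Finally,
$$
\phi(x\otimes w)=q^{-2(\la-\rho,\mu-\rho)}\Tr|_N(\tilde\Phi_wq^{2\la}),
$$
and Lemma \ref{left} completes the proof.
\end{proof}

\subsection{End of the proof}
We can compute $\delta_q(y)^2\Tr(Zq^{2y})$ on $M(\la)\otimes N$ either factor by factor or from the decomposition. This gives
$$
\zeta\big(S(\psi(y,\mu))\,B(y)\,\psi(y,\la)v\big)=\delta_q(y)\sum_\beta q^{2(y,\ga_\beta)}\,\Tr Z_\beta .
$$
Take the Gaussian integral in $y$. Since $(w\rho)^2=\rho^2$, we have
$$
\int\delta_q(y)\,q^{2(y,\ga)}q^{-y^2}dy=q^{\ga^2+\rho^2}\delta_q(\ga).
$$
As $\val Z_\beta\ge0$, the right side may be integrated term by term. By Lemma \ref{first} the result is $q^{\ga_0^2+\rho^2}\delta_q(\la)I$. Now use Lemma \ref{second} and \eqref{expo}. Since $V$, $v$ and $\zeta$ are arbitrary, we obtain
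\begin{equation}\label{pre}
\int S(\psi(y,\mu))\,B(y)\,\psi(y,\la)\,q^{-y^2}dy=q^{\la^2+\mu^2}\,S(\psi(\la,\mu))\,B(\la)\,Q(\la).
\end{equation}

Divide by $q^{(\la+\mu)^2}$. On each side, the coefficient of any power of $X_\la$ is a rational function of $X_\mu$, regular at $0$. These coefficients agree for all generic $\mu$, so the identity holds in $A[[X_\la,X_\mu]]$. Put $X_\mu=0$. By \eqref{gauss} the left side becomes $1$, and by Lemma \ref{struct} the right side becomes $B(\la)Q(\la)$. Hence $B=Q^{-1}$, and
\begin{equation}\label{pre2}
\int S(\psi(y,\mu))\,Q(y)^{-1}\,\psi(y,\la)\,q^{-y^2}dy=q^{\la^2+\mu^2}\,S(\psi(\la,\mu)).
\end{equation}
Since $S(Q)=Q$, applying $S$ to the left side interchanges $\la$ and $\mu$. Therefore $\psi(\la,\mu)=S(\psi(\mu,\la))$, which proves Proposition \ref{sym}. (The same device is used in \cite[Section 4]{EV2}.) Substituting this into \eqref{pre2} proves Theorem \ref{heat}.

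\section{Proofs of Theorems \ref{orth} and \ref{hw}}

The coefficient of each power of $X_\mu$ in Theorem \ref{heat} is an identity between rational functions of $X_\nu$. Hence
\begin{equation}\label{eig}
T\psi(\cdot,\nu)=q^{\nu^2}\psi(\cdot,\nu)\qquad\text{for all generic }\nu\in\h^* .
\end{equation}

\subsection{Proof of Theorem \ref{orth}}
As in Macdonald theory, orthogonality will follow from self-adjointness. For $f\in q^{2(\la,\eta)}A[[X_\la]]$ and $g\in q^{2(\la,\eta')}A[[X_\la]]$ put
$$
\langle f,g\rangle=\CT\big(S(f)\,Q^{-1}g\big).
$$
This is a finite sum, and $S\langle f,g\rangle=\langle g,f\rangle$. Write
$$
Q(\mu)^{-1}\psi^\circ(X_\mu,X_\la)\,Q(\la)^{-1}=\sum L_{\al\beta}X_\mu^\al X_\la^\beta .
$$
By Proposition \ref{sym}, $S(L_{\beta\al})=L_{\al\beta}$. For $f=q^{2(\la,\eta)}a$ and $g=q^{2(\la,\eta')}a'$, formula \eqref{Top} gives
\begin{align*}
\langle f,Tg\rangle&=\sum_{\al+\beta=\eta+\eta'}q^{(\eta'-\beta)^2}S(a)L_{\al\beta}\,a',\\
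\langle Tf,g\rangle&=\sum_{\al+\beta=\eta+\eta'}q^{(\eta-\al)^2}S(a)S(L_{\beta\al})\,a'.
\end{align*}
These are equal, because $\eta-\al=\beta-\eta'$. So $T$ is self-adjoint.

The left side of Theorem \ref{orth} is $J=\langle\psi(\cdot,-\mu),\psi(\cdot,\nu)\rangle$. Clearly $J=1$ if $\mu=\nu$, and $J=0$ if $\nu-\mu\notin\Gamma_+$. Let $\nu-\mu=\beta\in\Gamma_+\setminus\{0\}$. By \eqref{eig}, $(q^{\mu^2}-q^{\nu^2})J=0$. But $q^{\mu^2-\nu^2}=q^{\beta^2}X_\nu^\beta\ne1$, since $\nu$ is generic. So $J=0$, and the theorem is proved.

\subsection{Proof of Theorem \ref{hw}}
We use radial parts, as in \cite{EV1}. For homogeneous $z\in U$, let $h(z,\eta)\in V$ be the trace of the component $L[\eta]\to L[\eta]\otimes V$ of $\Phi z$. The intertwining property and cyclicity give
\begin{align*}
h(F_iz,\eta)&=h(zF_i,\eta+\al_i)+q^{-(\eta,\al_i)}F_i\,h(z,\eta),\\
h(zE_i,\eta)&=K_i^{-1}\big(h(E_iz,\eta+\al_i)-E_i\,h(z,\eta+\al_i)\big).
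\end{align*}
Take a word in which letters $F$ are followed by $n$ letters $E$. If it contains an $F$, apply the first rule and reorder $zF_i$. The elements of $U^0$ which appear act by scalars depending on $\eta$. If it contains no $F$, apply the second rule.

Each resulting term either has one $F$ fewer and the same $\eta$, or has $\eta$ raised by a simple root and at most one $E$ fewer. Since the weights of $L$ are bounded above, repeating this process expresses $h(\text{word},\eta)$ through the $h(1,\eta+\kappa)$ with $\kappa\in\Gamma_+$, $|\kappa|\ge n$. Each coefficient is a finite sum, independent of $L$, $V$ and $\Phi$. Applying this to \eqref{cas}, we get
$$
q^{-\nu^2}h(1,\eta)=\sum_{\kappa\in\Gamma_+}c_\kappa(\eta)\,h(1,\eta+\kappa).
$$
Here $c_\kappa$ is a continuous function with values in a finite dimensional subspace of $A$, and it does not depend on $\nu$, $L$, $V$ or $\Phi$.

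After conjugation by $\delta_q$, this says that $\mathcal Df=q^{-\nu^2}f$ for a universal operator $\mathcal D$ of the form
$$
q^{2(\la,\eta)}a\longmapsto\sum_{\kappa\in\Gamma_+}q^{2(\la,\eta-\kappa)}\,c'_\kappa(\eta)\,a,
$$
with $c'_\kappa$ of the same kind. The operators $T$ and $T\mathcal D$ also have this form. By \eqref{eig}, $T\mathcal D$ fixes $\psi(\cdot,\eta)a$ for generic $\eta$.

Suppose that all $\eta-\kappa$, $\kappa\in\Gamma_+$, are generic. By triangularity, $q^{2(\la,\eta)}=\sum_\kappa\psi(\la,\eta-\kappa)a_\kappa$ for some $a_\kappa\in A$. So $T\mathcal D$ fixes $q^{2(\la,\eta)}$. Such $\eta$ are dense, hence $T\mathcal D=1$. Therefore $Tf=q^{\nu^2}T\mathcal Df=q^{\nu^2}f$, as claimed.

\section{Proof of Theorem \ref{prod}}

Define continuous $A$-linear maps of $A[[X,Y]]$ by
$$
\varphi_1(X^\al Y^\beta)=q^{\beta^2}X^{\al+\beta}Y^\beta,\qquad
\varphi_2(X^\al Y^\beta)=q^{\al^2}X^\al Y^{\al+\beta}.
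$$
A check on monomials shows that both are homomorphisms for $*$, and that
\begin{equation}\label{euclid}
\varphi_1(W_{a,b})=W_{a+b,b},\qquad \varphi_2(W_{a,b})=W_{a,a+b}.
\end{equation}

In Theorem \ref{heat} put $X=X_\mu$ and $Y=X_\nu$. Choose from the three factors of the integrand the monomials $X^\al X_\la^{\ga_1}$, $X_\la^{\ga_2}$ and $X_\la^{\ga_3}Y^\beta$. Let $\ga=\ga_1+\ga_2+\ga_3$. By \eqref{gauss}, their contribution to the integral, divided by $q^{(\mu+\nu)^2}$, is
$$
q^{\ga^2}X^{\al+\ga}Y^{\beta+\ga}
=\varphi_1(X^\al Y^{\ga_1})*\big(q^{\ga_2^2}X^{\ga_2}Y^{\ga_2}\big)*\varphi_2(X^{\ga_3}Y^\beta).
$$
So the heat equation says that $f=\psi^\circ$ solves
\begin{equation}\label{fix}
f=\varphi_1(f)*W_{1,1}*\varphi_2(f).
\end{equation}

The ordered product of the $W_{a,b}$ also solves \eqref{fix}. Indeed, by \eqref{euclid}, $\varphi_1$ maps the set of all factors bijectively onto those with $b/a<1$, and $\varphi_2$ maps it onto those with $b/a>1$. Both maps preserve the order.

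Both solutions have the form $1+\sum_{\al\ne0,\beta\ne0}f_{\al\beta}X^\al Y^\beta$. On such monomials $\varphi_1$ and $\varphi_2$ strictly raise the total degree. So \eqref{fix} determines the $f_{\al\beta}$ by induction on $|\al|+|\beta|$, and the two solutions coincide. Multiplying out the product gives \eqref{explicit}. The theorem is proved.

\section{Proofs of Theorems \ref{conv} and \ref{aff}}

Let $\g$ be affine. The form is positive semidefinite on $\Gamma$, with radical $\Z\delta$. We may replace $V$ by the submodule generated by $V[0]$. Then the eigenspaces of $U^0$ define a grading of $V$ by $\Gamma/\Z\delta$.

Let $\cB$ be the set of $\beta\in\Gamma_+$ whose class is a difference of two weights of $V$. For $\beta\in\Gamma_+\setminus\cB$, the spaces $U[\pm\beta]$ act on $V$ by zero. The set $\cB$ is a finite union of progressions $\ga+\Z_{\ge0}\delta$. So the form is bounded on $\cB\times\cB$, and the set $\cB_n=\{\beta\in\cB:0<|\beta|\le n\}$ has $O(n)$ elements. Below, $c$ denotes positive constants which may change from line to line.

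\subsection{Convergence of $Q$}
The next lemma is essentially the theorem of Kazhdan and Soibelman \cite{KaS} on convergence of the R-matrix. We recall the crossing symmetry argument of Etingof and Moura \cite{EM}, to make clear that it covers twisted types.

\begin{lemma}\label{Rconv}
On $V\otimes V$ one has $\|\Xi_\ga\|\le c^{|\ga|}$.
\end{lemma}

\begin{proof}
Consider the series
$$
R(z)=q^\Omega\sum_jz^{2(\rho,\beta_j)}a_j\otimes b_j=\sum_{n\ge0}R_nz^n
$$
on $V\otimes V^*$. Since $(S\otimes1)\cR=\cR^{-1}$, replacing the first factor by its dual replaces $R$ by $(R^{-1})^{t_1}$, where $t_1$ is partial transposition. Doing this twice gives $R(qz)$, by the formula for $S^2$. Hence
$$
R(z)=\mathcal M(R(qz)),\qquad \mathcal M(R)=\big(((R^{t_1})^{-1})^{t_1}\big)^{-1}.
$$
The map $\mathcal M$ is holomorphic near the diagonal matrix $R_0=q^\Omega$, and fixes it. Its Taylor coefficients at $R_0$ are $k$-linear maps $\mathcal M_k$ with $\|\mathcal M_k\|\le c^k$. For $n\ge1$ we get
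$$
(1-q^n\mathcal M_1)R_n=q^n\sum_{k\ge2}\ \sum_{\substack{n_1+\dots+n_k=n\\ n_i>0}}\mathcal M_k(R_{n_1},\dots,R_{n_k}).
$$
Choose $n_0$ such that $\|q^n(1-q^n\mathcal M_1)^{-1}\|\le1$ for $n\ge n_0$. Then $\sum_{n>0}\|R_n\|z^n$ is majorized by the solution $y(z)$, $y(0)=0$, of
$$
y=\sum_{0<n<n_0}\|R_n\|z^n+\frac{c^2y^2}{1-cy}.
$$
This solution is holomorphic at $0$ by the implicit function theorem. So $\|R_n\|$ grows at most exponentially.

Distinct $\ga$ with the same value of $(\rho,\ga)$ are distinct modulo $\delta$, so they occupy different matrix blocks of $R_n$. Transposing the second factor, we obtain an exponential bound for $\sum_{\beta_j=\ga}a_j\otimes S(b_j)$ on $V\otimes V$. Finally, $b'_j=K_{-\ga}S(b_j)$, and $K_{-\ga}|_V$ takes finitely many values for $\ga\in\cB$.
\end{proof}

Evaluate \eqref{abrr} in $\End V\otimes(\End V)^{op}$, and let $\|X_\la\|\le1/2$. Only the terms with $\ga,\beta-\ga\in\cB$ contribute, and $|q^{\beta^2}X_\la^\beta-1|\ge1/2$ for $\beta\neq 0$. By Lemma \ref{Rconv},
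$$
\|s_\beta\|\le\sum_{0<\ga\le\beta}c^{|\ga|}\,\|s_{\beta-\ga}\| .
$$
It follows by induction that $\|s_\beta\|\le c^{|\beta|}$, with a larger $c$. The part of $Q(\la)$ with $\beta_k=\beta$ is $q^{-(\rho,\beta)}X_\la^\beta$ times the product of the two factors of $s_\beta$. So $Q$ is holomorphic near $X_\la=0$. It equals $1$ there, so $Q^{-1}$ is holomorphic as well, and $\|w_\beta\|\le c^{|\beta|}$.

\subsection{Proof of Theorem \ref{conv}(i)}
The exponent of $q$ in \eqref{explicit} equals
$$
\int_0^\infty\Big(\sum_{i:\ b_i/a_i\ge s}a_i\ga_i\Big)^2ds ,
$$
which is nonnegative. Choose $\varepsilon\le1/2$ so that $Q^{\pm1}$ converge absolutely for $\|X_\la\|\le\varepsilon$. Then $\sum_{\beta\ne0}\|w_\beta\|s^{|\beta|}\le cs$ for $0\le s\le\varepsilon$. For $0\le s_1,s_2<1$ with $s_1s_2\le\varepsilon$, formula \eqref{explicit} gives
\begin{equation}\label{major}
\sum_{\al,\beta}\|\psi_{\al\beta}\|\,s_1^{|\al|}s_2^{|\beta|}\le\prod_{a,b\ge1}(1+c\,s_1^as_2^b)\le\exp\frac{c\,s_1s_2}{(1-s_1)(1-s_2)} .
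\end{equation}
This proves part (i).

\subsection{Proof of Theorem \ref{conv}(ii)}
The estimate \eqref{major} concerns only $\|X_\mu\|<1$. To leave this polydisc, we use that $\psi_\al$ is a rational function of $Y=X_\mu$ of controlled degree.

Let $|\al|=n\ge1$ and $y_n=n/(n+1)$. Taking $s_1=\varepsilon$ and $s_2=y_n$ in \eqref{major}, we get
\begin{equation}\label{edge}
\|\psi_\al\|\le c^n\qquad\text{for }\|Y\|\le y_n .
\end{equation}
Put $\Pi_n(Y)=\prod_{\ga\in\cB_n}(1-q^{\ga^2}Y^\ga)$.

The map $e\mapsto S^{-1}(e)|_V$ is a representation of $(U^+)^{op}$ which kills $U^+_\ga$ for $\ga\notin\cB$. Apply it to the second factor in \eqref{abrr} and iterate. The image of $s_\beta$ is then a linear combination, with constant coefficients, of products $\prod_i(1-q^{\ga_i^2}Y^{\ga_i})^{-1}$ over chains $0<\ga_1<\dots<\ga_l=\beta$ in $\cB$. By Lemma \ref{struct}, $\Pi_n\psi_\al$ is therefore a polynomial, and each of its monomials has the form
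\begin{equation}\label{mono}
Y^\beta\prod_{\ga\in\cB'}Y^\ga,\qquad |\beta|\le n,\quad \cB'\subset\cB_n .
\end{equation}

There are at most $c^n$ such monomials, and their degrees are at most $cn^2$. On the torus $|Y^{\al_i}|=y_n$ we have $|\Pi_n|\le2^{|\cB_n|}$, so $\|\Pi_n\psi_\al\|\le c^n$ there by \eqref{edge}. Since $y_n^{-n^2}\le e^n$, Cauchy's inequalities bound every coefficient of $\Pi_n\psi_\al$ by $c^n$. Together with \eqref{mono}, this gives, for any fixed generic $\mu$,
$$
\|\psi_\al(\mu)\|\le c^n\prod_{\ga\in\cB_n}\frac{\max(1,|X_\mu^\ga|)}{|1-q^{\ga^2}X_\mu^\ga|}.
$$
Along each progression in $\cB$ the number $\ga^2$ is constant. If $\RE(\mu,\delta)\ne0$, then $|X_\mu^\ga|$ tends to $0$ or to $\infty$ along it. So the factors are bounded uniformly in $\ga$. There are $O(n)$ of them, and part (ii) follows.

\subsection{Proof of Theorem \ref{aff}}
By Theorem \ref{conv}, after removing the exponential prefactors, all series in the integrands converge absolutely and uniformly on the cycles. So we may integrate term by term and regroup the result. For $\beta\in\Gamma$ we have $\beta=\bar\beta+(\Lambda,\beta)\delta$ and $\beta^2=\bar\beta^2$.

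(i) Write the integrand as $q^{2(\la,\nu-\mu)}\sum_\beta J_\beta X_{\la+\tau\Lambda}^\beta$. Its integral is
$$
\sum_{\beta\in\Gamma_+:\ \bar\beta=\nu-\mu}J_\beta\,q^{-2\tau(\Lambda,\beta)}.
$$
Adding a multiple of $\delta$ to a weight $\eta$ changes neither $X_\eta$ nor the genericity of $\eta$. Hence, for $\bar\beta=\nu-\mu$, the coefficient $J_\beta$ is the constant term in Theorem \ref{orth} for the weights $\mu+p\Lambda$ and $\nu+p\Lambda+(\Lambda,\beta)\delta$. These weights differ by $\beta$. So $J_\beta=\delta_{\beta,0}$, and the integral equals $\delta_{\mu,\nu}$.

(ii) Put $\hat\mu=\mu+\tau\Lambda$ and $\hat\nu=\nu+p\Lambda$. For each $\beta\in\Gamma_+$,
$$
\int_{C_\xi}q^{2(\la,\mu+\nu)}X_{\la+(\tau+p)\Lambda}^\beta\,q^{-\la^2}d\la
=q^{(\mu+\nu-\bar\beta)^2-2(\tau+p)(\Lambda,\beta)}=q^{(\hat\mu+\hat\nu-\beta)^2}.
$$
This is the value prescribed by \eqref{gauss} with $\kappa=\hat\mu+\hat\nu$. So the integral in (ii) equals $q^{\hat\mu^2}(T\psi(\cdot,\hat\nu))(\hat\mu)$. Since $\hat\mu^2=\mu^2$ and $\hat\nu^2=\nu^2$, the claim follows from \eqref{eig}. The theorem is proved.

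\end{document}
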